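\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\ix}[1]{\int_{\R^d}#1\;dx}
\newcommand{\ip}[1]{\int_{\R^d}#1\;dp}
\newcommand{\C}{{\mathcal C}(\gamma)}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\proof}{\noindent{\sl Proof.\/}\ }
\newcommand{\finprf}{\unskip\null\hfill$\square$\vskip 0.3cm}

\begin{document}
\title{\sl An elementary proof of the sharp Lieb-Thirring type\\
inequality for confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\sl
This note concerns the sharp inequality of Dolbeault, Felmer, Loss and Paturel
\[
\sum_{j\in\N^*}\left[\lambda_j(V)\right]^{-\gamma}\le
\frac{\Gamma(\gamma-\frac d2)}{(4\pi)^{d/2}\,\Gamma(\gamma)}
\ix{V^{\frac d2-\gamma}}\;,\qquad\gamma>\frac d2\;,
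\eqno(*)
\]
for the eigenvalues of $-\Delta+V$ with $V\ge0$. Its original proof goes through
the Golden-Thompson inequality, which is obtained from Trotter's product formula
or from the Feynman-Kac formula. We give a direct proof. It consists in expanding
one square in Fourier variables, integrating over a parameter, and applying
Bessel's inequality. No product formula, path integral or trace theory is needed.
The argument applies to any orthonormal family of finite energy. It also shows
that the spectrum is discrete, and bounds each term of the series separately.
\end{abstract}

\noindent{\small\bf AMS MSC (2020). }{\small Primary: 35P15, 81Q10;
Secondary: 35P20, 47A63}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{Sec:Intro}

An inequality of Lieb-Thirring type compares a sum over the eigenvalues of a
Schr\"odinger operator
\[
H_V=-\frac{\hbar^2}{2m}\,\Delta+V
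\]
on $L^2(\R^d)$ with the corresponding integral over the classical phase space.
Here $\hbar>0$ is the reduced Planck constant and $m>0$ is the mass. In the
original setting of \cite{LT}, the potential decays at infinity and one estimates
the moment of order $\gamma$ of the negative eigenvalues. Sharp constants are
difficult to obtain in that setting: see \cite{LW} for $\gamma\ge3/2$, and the
recent preprints \cite{RS,OA} for $d=1$ and $1/2<\gamma<3/2$.

\medskip Dolbeault, Felmer, Loss and Paturel \cite{DFLP} considered confining
potentials instead, and sums of negative powers of the eigenvalues, which control
the free energy of mixed states. Our purpose is to give an elementary proof of
their main result, which we state as follows.
%---------------------------------------------------------------------
\begin{thm}\label{Thm:Main}
Let $d\in\N^*$ and $\gamma>d/2$. Assume that $V\in L^1_{\rm loc}(\R^d)$ is
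nonnegative and that $V^{d/2-\gamma}\in L^1(\R^d)$. Then the spectrum of $H_V$
consists of eigenvalues $0<\lambda_1(V)\le\lambda_2(V)\le\ldots$, repeated
according to multiplicity, and
\begin{equation}\label{Main}
\sum_{j\in\N^*}\left[\lambda_j(V)\right]^{-\gamma}\le\C\ix{V^{\frac d2-\gamma}}\;,
\qquad
\C:=\left(\frac m{2\pi\hbar^2}\right)^{d/2}
\frac{\Gamma(\gamma-\frac d2)}{\Gamma(\gamma)}\;.
\end{equation}
For every such $V$, the ratio of the two sides tends to $1$ as $\hbar\to0$. For
any given $\hbar$ and $m$, the constant $\C$ is optimal, even among potentials of
class $C^\infty$.
\end{thm}
%---------------------------------------------------------------------
In \cite{DFLP} the potential is smooth and optimality is checked on an example.
The slightly more general statement above requires no additional work.

The shortest proof known to us is that of \cite{DFLP}. It consists in integrating
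in $t$ the bound of Golden, Thompson and Symanzik \cite{Golden,Thompson,Symanzik},
\begin{equation}\label{GT}
\tr e^{-t\,(-\Delta+V)}\le(4\pi t)^{-\frac d2}\ix{e^{-tV}}\;,
\end{equation}
so that the whole difficulty lies in \eqref{GT}. In \cite{DFLP}, the semigroup is
approximated by Trotter's formula, the trace of each approximation is written as a
multiple integral, and Jensen's inequality is applied. This leaves a strong
operator limit to be taken under the trace. One may use Wiener measure and the
Feynman-Kac formula instead, see \cite[Theorem~9.2]{Simon}. For matrices, there are
proofs which combine the Lie product formula with a trace inequality \cite{FT} or
with complex interpolation \cite{SBT}. Others use large tensor powers \cite{SBT}
or, very recently, a non-commutative binomial inequality \cite{KM}. All of these
involve an approximation scheme, and must then be extended to unbounded operators.

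\medskip We shall neither assume \eqref{GT} nor approximate the semigroup. We
estimate $e^{-t\lambda_j(V)}$ by a quadratic expression in the $j$-th
eigenfunction alone, and add these estimates with Bessel's inequality. This proves
\eqref{GT} in two short steps, with Plancherel's theorem as the only other tool.

We have not found this argument in the literature, but its ingredients are
classical. The use of Bessel's inequality in Fourier variables goes back to Berezin
\cite{Berezin} and to Li and Yau \cite{LY}. Combining it with an integration over
a parameter is in the spirit of Rumin's method \cite{Rumin}, where the sharp
cut-offs cause a loss in the constant. Our choice of weights is dictated by the
operator concavity of the logarithm \cite[Chapter~V]{Bhatia}: for positive definite
matrices $A$ and $B$,
\begin{equation}\label{Tangent}
1+\log B-\log A\le\int_0^\infty(r+A)^{-1}\,B\,(r+A)^{-1}\,dr\;.
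\end{equation}
If we formally take $A=e^{tV}$ and $B=e^{t(\lambda+\Delta)}$, the left hand side has
expectation $1$ in any state of energy $\lambda$. The resulting estimate,
Inequality \eqref{One} below, is the counterpart of a rank one limiting case of
Lieb's triple matrix inequality \cite{Lieb}. We use none of these results, since
\eqref{One} can be checked by hand. It suffices to complete a square under the
resolvent integral for the logarithm, a device which is familiar from the theory of
relative entropy \cite{Kosaki}. For optimality we follow the standard coherent
state argument of Berezin and Lieb, see \cite{Berezin} and \cite[Chapter~12]{LL}.

\medskip The physical constants are removed by a dilation. With
$\varepsilon=\hbar/\sqrt{2m}$, the operator $H_V$ is unitarily equivalent to
$-\Delta+V_\varepsilon$, where
\[
V_\varepsilon(x):=V(\varepsilon x)\;,\qquad
\ix{V_\varepsilon^{\frac d2-\gamma}}=\varepsilon^{-d}\ix{V^{\frac d2-\gamma}}\;.
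\]
We may therefore take $H_V=-\Delta+V$ and
$\C=(4\pi)^{-d/2}\,\Gamma(\gamma-\frac d2)/\Gamma(\gamma)$ in what follows. Both
the semiclassical limit and the optimality of the constant then reduce to
\begin{equation}\label{Weyl}
\lim_{\varepsilon\to0}\;\varepsilon^d\sum_{j\in\N^*}
\left[\lambda_j(V_\varepsilon)\right]^{-\gamma}=\C\ix{V^{\frac d2-\gamma}}\;.
\end{equation}

Section~\ref{Sec:Proof} contains the complete proof of Theorem~\ref{Thm:Main}.
Section~\ref{Sec:Further}, which is not needed for it, records what else the same
computation gives.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Thm:Main}}\label{Sec:Proof}

We write $\widehat\psi(p)=(2\pi)^{-d/2}\int_{\R^d}e^{-ip\cdot x}\,\psi(x)\,dx$ for
the Fourier transform, and
\[
E[\psi]:=\ip{|p|^2\,|\widehat\psi|^2}+\ix{V\,|\psi|^2}
\]
for the energy. Let $\Q$ be the space of the functions $\psi\in L^2(\R^d)$ such
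that $E[\psi]<\infty$. As usual, $H_V$ is the self-adjoint operator associated with
the form $E$ on $\Q$. (For smooth $V\ge0$, it is the only self-adjoint extension of
$-\Delta+V$ from $C_c^\infty(\R^d)$, see \cite[Theorem~X.28]{ReedSimon}.) The main
step is the following version of \eqref{GT}, in which no operator appears.
%---------------------------------------------------------------------
\begin{thm}\label{Thm:Heat}
Let $V\in L^1_{\rm loc}(\R^d)$ be nonnegative. If $\psi_1,\ldots,\psi_N\in\Q$ are
orthonormal in $L^2(\R^d)$, then for any $t>0$,
\begin{equation}\label{Heat}
\sum_{j=1}^Ne^{-t\,E[\psi_j]}\le(4\pi t)^{-\frac d2}\ix{e^{-tV}}\;.
\end{equation}
\end{thm}
%---------------------------------------------------------------------
\proof Let $a(x):=e^{tV(x)}$ and $w_r:=1/(r+a)$ for $r>0$. We use two elementary
integrals: for any $s>0$,
\begin{equation}\label{Integrals}
\int_0^\infty\frac{dr}{(r+s)^2}=\frac1s\;,\qquad
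\int_0^\infty\Big(\frac1{r+1}-\frac1{r+s}\Big)\,dr=\log s\;.
\end{equation}

\noindent{\sl Step 1: one function.\/} We claim that any $\psi\in\Q$ with
$\|\psi\|_2=1$ satisfies
\begin{equation}\label{One}
e^{-t\,E[\psi]}\le\int_0^\infty\!\!\ip{e^{-t|p|^2}\,|\widehat{w_r\psi}|^2}\;dr\;.
\end{equation}
Set $b(p):=e^{t\,(E[\psi]-|p|^2)}$ and expand the square in
\[
0\le\ip{(r+b)\,\Big|\,\widehat{w_r\psi}-\frac{\widehat\psi}{r+b}\,\Big|^2}\;.
\]
All terms are finite because $b$ and $w_r$ are bounded. By Plancherel's theorem,
we get
\[
\ip{b\,|\widehat{w_r\psi}|^2}\ge\ix{\left(2\,w_r-r\,w_r^2\right)|\psi|^2}
-\ip{\frac{|\widehat\psi|^2}{r+b}}\;.
\]
Since $2\,w_r-r\,w_r^2=a\,w_r^2+w_r$ and $\|\psi\|_2=\|\widehat\psi\|_2$, the right
hand side is equal to
\[
\ix{\frac{a\,|\psi|^2}{(r+a)^2}}
-\ix{\Big(\frac1{r+1}-\frac1{r+a}\Big)|\psi|^2}
+\ip{\Big(\frac1{r+1}-\frac1{r+b}\Big)|\widehat\psi|^2}\;.
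\]
Now integrate over $r\in(0,\infty)$ with \eqref{Integrals}. Fubini's theorem
applies because each bracket has a sign independent of $r$, while
$|\log a|\,|\psi|^2$ and $|\log b|\,|\widehat\psi|^2$ are integrable for
$\psi\in\Q$. We find
\[
\int_0^\infty\!\!\ip{b\,|\widehat{w_r\psi}|^2}\;dr\ge
1-t\ix{V\,|\psi|^2}+t\ip{\left(E[\psi]-|p|^2\right)|\widehat\psi|^2}=1\;,
\]
which is \eqref{One}.

\medskip\noindent{\sl Step 2: summation.\/} We may assume that
$e^{-tV}\in L^1(\R^d)$, so that $w_r\in L^2(\R^d)$ because $w_r^2\le e^{-tV}$. The
number $\widehat{w_r\psi_j}(p)$ is the scalar product of $\psi_j$ with the function
$(2\pi)^{-d/2}\,e^{ip\cdot x}\,w_r(x)$. Hence, by Bessel's inequality,
\[
\sum_{j=1}^N|\widehat{w_r\psi_j}(p)|^2\le(2\pi)^{-d}\ix{\frac1{(r+a)^2}}
\qquad\forall\;p\in\R^d\,.
\]
By \eqref{One} and the first integral in \eqref{Integrals},
\[
\sum_{j=1}^Ne^{-t\,E[\psi_j]}\le(2\pi)^{-d}\ip{e^{-t|p|^2}}\ix{\frac1a}
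=(4\pi t)^{-\frac d2}\ix{e^{-tV}}\;.
\]
\finprf

\noindent{\sl Proof of Theorem \ref{Thm:Main}.\/} As in \cite{DFLP}, we pass from
exponentials to powers with the formula
$\int_0^\infty e^{-ts}\,t^{\alpha-1}\,dt=\Gamma(\alpha)\,s^{-\alpha}$, for
$\alpha,\,s>0$. Multiplying \eqref{Heat} by $t^{\gamma-1}/\Gamma(\gamma)$ and
integrating in $t$ gives
\begin{equation}\label{Family}
\sum_{j=1}^NE[\psi_j]^{-\gamma}\le\C\ix{V^{\frac d2-\gamma}}
\end{equation}
for any orthonormal family in $\Q$. Notice that $E[\psi]>0$ whenever $\psi\ne0$.

Unit vectors in the spectral subspace of $H_V$ associated with $[0,L]$ have energy
at most $L$. By \eqref{Family}, this subspace has finite dimension for every $L>0$.
Hence $H_V$ has an orthonormal basis of eigenfunctions $(\psi_j)_{j\in\N^*}$, with
eigenvalues $\lambda_j(V)=E[\psi_j]>0$ tending to infinity. Applying \eqref{Family}
to the first $N$ of them and letting $N\to\infty$ proves \eqref{Main}.

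\medskip It remains to establish \eqref{Weyl}. Fix a real function
$g\in C_c^\infty(\R^d)$ with $\|g\|_2=1$. For $y,\,p\in\R^d$, the function
$g_{y,p}(x):=e^{ip\cdot x}\,g(x-y)$ has energy $|p|^2+U(y)$, where
\[
U(y):=\|\nabla g\|_2^2+\ix{V(y+x)\,g(x)^2}\;.
\]
The numbers $c_j(y,p):=|(\psi_j,g_{y,p})_{L^2(\R^d)}|^2$ satisfy $\sum_jc_j=1$ and
$\sum_jc_j\,\lambda_j(V)=E[g_{y,p}]$. By convexity of $s\mapsto s^{-\gamma}$,
\[
\left(|p|^2+U(y)\right)^{-\gamma}\le
\sum_{j\in\N^*}c_j(y,p)\left[\lambda_j(V)\right]^{-\gamma}.
\]
Integrate with respect to $(2\pi)^{-d}\,dp\,dy$. Each $c_j$ has integral $1$ by
Plancherel's theorem in $p$, and
$(2\pi)^{-d}\int_{\R^d}(|p|^2+s)^{-\gamma}\,dp=\C\,s^{d/2-\gamma}$ by the above
formula for the $\Gamma$ function. Thus
\[
\C\int_{\R^d}U^{\frac d2-\gamma}\;dy\le
\sum_{j\in\N^*}\left[\lambda_j(V)\right]^{-\gamma}.
\]
We use this bound with $V_\varepsilon$ in place of $V$ and
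$\varepsilon^{d/4}\,g(\sqrt\varepsilon\,\cdot)$ in place of $g$. With
$z=\varepsilon y$, it reads
\[
\C\int_{\R^d}\Big(\varepsilon\,\|\nabla g\|_2^2
+\ix{V(z+\sqrt\varepsilon\,x)\,g(x)^2}\Big)^{\frac d2-\gamma}dz
\le\varepsilon^d\sum_{j\in\N^*}\left[\lambda_j(V_\varepsilon)\right]^{-\gamma}.
\]
As $\varepsilon\to0$, the bracket tends to $V(z)$ at every Lebesgue point of $V$.
By Fatou's lemma, the lower limit of the right hand side is at least
$\C\int_{\R^d}V^{d/2-\gamma}\,dx$. Inequality \eqref{Main} for $V_\varepsilon$ is
the matching upper bound, which proves \eqref{Weyl}. Taking for instance
$V(x)=e^{|x|^2}$, we see that no smaller constant is valid for all smooth
potentials.\finprf

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further results}\label{Sec:Further}

Orthogonality plays no role in Step 1. As a consequence, \eqref{Main} is the sum of
a sequence of inequalities, one for each eigenvalue. Let $k_t[\psi]$ denote the
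right hand side of \eqref{One}, which makes sense for any $\psi\in L^2(\R^d)$, and
define
\[
k[\psi]:=\frac1{\Gamma(\gamma)}\int_0^\infty k_t[\psi]\;t^{\gamma-1}\,dt\;.
\]
%---------------------------------------------------------------------
\begin{prop}\label{Prop:Termwise}
Under the assumptions of Theorem~\ref{Thm:Main}, $k$ is the quadratic form of a
nonnegative trace class operator, whose eigenvalues $\mu_1\ge\mu_2\ge\ldots$ satisfy
\[
\left[\lambda_j(V)\right]^{-\gamma}\le\mu_j\quad\forall\;j\in\N^*
\qquad\mbox{and}\qquad
\sum_{j\in\N^*}\mu_j=\C\ix{V^{\frac d2-\gamma}}\;.
\]
\end{prop}
%---------------------------------------------------------------------
\proof For each $t>0$, $e^{-tV}$ is bounded by a multiple of $V^{d/2-\gamma}$, and
so is integrable. For an orthonormal basis $(\phi_j)_{j\in\N^*}$ of $L^2(\R^d)$,
Bessel's inequality in Step 2 becomes Parseval's identity. Integrating in $t$, we
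get $\sum_jk[\phi_j]=\C\int_{\R^d}V^{d/2-\gamma}\,dx$. Since the basis is
arbitrary, $k$ is bounded and the associated operator has this trace. If $\psi$ is
a unit vector in the span of the first $j$ eigenfunctions of $H_V$, then \eqref{One}
gives $k[\psi]\ge E[\psi]^{-\gamma}\ge[\lambda_j(V)]^{-\gamma}$. The max-min
principle concludes the proof.\finprf

The more general inequality of \cite{DFLP} is recovered in the same way as
\eqref{Family}. Adding a constant to $V$ multiplies both sides of \eqref{Heat} by
the same factor, so Theorem~\ref{Thm:Heat} holds whenever $V$ is bounded from
below. Given a nonnegative $\sigma$-finite measure $\nu$ on $(0,\infty)$, let
\[
F(s):=\int_0^\infty e^{-ts}\,d\nu(t)\quad\mbox{and}\quad
G(s):=\int_0^\infty e^{-ts}\,(4\pi t)^{-\frac d2}\,d\nu(t)\;.
\]
Integrating \eqref{Heat} against $\nu$ shows that
$\sum_jF(E[\psi_j])\le\int_{\R^d}G(V)\,dx$ for any orthonormal family of finite
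energy.

\medskip\noindent{\bf Remark. }{\sl The proofs of \eqref{GT} by Jensen's inequality
rely on the positivity of the heat kernel. The proof of Theorem~\ref{Thm:Heat} does
not. It is unchanged if $|p|^2$ is replaced by any measurable function
$T:\R^d\to[0,\infty)$, the factor $(4\pi t)^{-d/2}$ being then replaced by
$(2\pi)^{-d}\int_{\R^d}e^{-t\,T(p)}\,dp$.}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
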